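# The sharp percolation threshold of a random geometric hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial hypergraphs are natural null models for group interactions, but few of their thresholds are known rigorously. We consider Barthelemy's model, in which $E$ hyperedges grow among $N$ nodes in a ball of radius $r_0$, and a node joins a hyperedge if it is within distance $r$ of all its current members. A comparison with overlapping disks suggested a percolation threshold of order $r_0/\sqrt E$ in the plane. Here we prove, in every dimension $d\ge2$ and whenever $E/N\to\alpha<1$, that there is a sharp transition at $r^*=r_0(\eta_c(\alpha)/E)^{1/d}$, where $\eta_c$ is continuous, positive and finite. Below it all components have $o(N)$ nodes. Above it there is a unique giant component, which obeys a law of large numbers. The disk criterion is always a lower bound. For $E\ll N$ and large $d$, the true threshold exceeds it by a factor of at least $4/3-o(1)$.

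## Introduction

Many systems involve interactions among groups rather than pairs, and hypergraphs have become the usual way to describe them [1]. When groups form by proximity, null models have to include space. A first question about any such model is when it develops a giant component.

Barthelemy [2] proposed a class of random hypergraphs specified by the probability that a node joins a hyperedge, and discussed two thresholds. For a constant probability the threshold is $1/\sqrt{NE}$. This case is the random bipartite graph, which is rigorously understood, even inside the critical window [3–5]. The second threshold concerns the geometric model above. Treating its hyperedges as independent disks of radius $r$, he obtained the estimate $r^*\sim r_0/\sqrt E$ and supported it by simulations. To our knowledge this estimate has not been proved. The closest rigorous results concern a different rule, where a hyperedge consists of all the nodes in a ball around an independent centre. Percolation for that rule is studied in [6,7], and connectivity in [8].

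Barthelemy's rule is harder to analyse because an early node can exclude later ones. Adding a node or increasing $r$ can destroy connections. Neighbouring hyperedges are dependent, no FKG inequality is available, and two hyperedges can cross without sharing a node. The theory of the giant component of random geometric graphs [9] therefore does not apply.

Here we establish the transition and identify the size of the giant component. The steps specific to the model are Lemmas 2 and 3. They show that, although the nodes act in a non-monotone way, their influence is controlled by the effect of adding one hyperedge. Comparisons of this type go back to Aizenman and Grimmett [10], and were used for subcritical sharpness in other dependent models in [11,12]. The rest adapts known methods: decision trees [13,14], influence inequalities as used in percolation by Bollobás and Riordan [15], and the Grimmett–Marstrand exploration [16] in the form given by Martineau and Tassion [17].

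## The random geometric hypergraph

### Definition

We place $N$ numbered nodes independently and uniformly in a ball of radius $r_0$ in $\mathbb R^d$. A uniformly chosen set of $E$ of them are the *seeds*, and the others are *ordinary*. The hyperedge $e(s)$ of a seed $s$ starts as $\{s\}$. All the other nodes are offered to it in order, and it accepts $v$ if
$$\max_{w\in e(s)}|v-w|\le r,$$
the maximum being over its current members. This is the model of [2], with one pass through the nodes in an order common to all hyperedges. Two nodes are connected if a chain of intersecting hyperedges joins them. Let $G_1$ and $G_2$ be the numbers of nodes in the two largest components.

**Theorem.** *Let $d\ge2$. There is a continuous function $\eta_c:[0,1)\to(0,\infty)$ with the following property. Suppose that*
$$E\to\infty,\qquad E/N\to\alpha\in[0,1),\qquad E(r/r_0)^d\to\eta\in(0,\infty),$$
*with $\eta\ne\eta_c(\alpha)$. Then, in probability,*
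$$G_1/N\to\theta(\alpha,\eta),\qquad G_2/N\to0,$$
*where $\theta=0$ for $\eta<\eta_c(\alpha)$ and $\theta>0$ for $\eta>\eta_c(\alpha)$. Moreover,*
$$\eta_c(\alpha)\ge\eta_B,\qquad \eta_c(0)\ge(2/3)^d,\tag{1}$$
*where $\eta_B$ is the critical value of density times volume for overlapping balls.*

The disk criterion of [2] is $\eta=\eta_B$. Since $2^d\eta_B\to1$ as $d\to\infty$ [18], Eq. (1) gives the factor $4/3-o(1)$ in the threshold radius.

### The infinite system

We take $r$ as the unit of length. The density of seeds is then $t=\eta/v_d$, where $v_d$ is the volume of the unit ball.

For $\alpha>0$, the infinite system is a Poisson process of nodes of density $t/\alpha$. Each node has a uniform time in $[0,1]$, which fixes the order, and is a seed with probability $\alpha$.

For $\alpha=0$, the ordinary nodes form a Poisson process of unit rate on $\mathbb R^d\times[0,\infty)$. The seeds form an independent Poisson process of density $t$ and are not offered to other hyperedges. In this case "node" means ordinary node. We give the seeds uniform times in $[0,1]$ for bookkeeping only.

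Let $\Gamma$ be the graph on the seeds in which $s$ and $s'$ are adjacent when $e(s)\cap e(s')\neq\emptyset$. Three properties follow from the rule.

* **(a)** The hyperedge $e(s)$ depends only on the positions and order of the nodes in the ball $B(s,1)$, and not on which of them are seeds. Adjacent seeds are at distance at most 2.
* **(b)** A node that is later than all nodes within distance 2 of it changes no other decision, so adding it can only enlarge $\Gamma$. Its effect is the same as if it came last, and we say that it is *appended*. For $\alpha=0$, adding any seed counts as appending it.
* **(c)** The hyperedge $e(s)$ contains $\phi(s)$, where $\phi(y)$ denotes the first node in $B(y,1)$.

Only the order of the times matters, so raising $t$ at fixed $\alpha$ amounts to appending nodes and seeds. By ergodicity there is thus a value $t_c(\alpha)$ such that $\Gamma$ has an infinite cluster almost surely for $t>t_c$, and none for $t<t_c$. We set $\eta_c=v_dt_c$.

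We tile space by cubes of side $2.85$. The distance between cubes is the sup-distance between their indices, and $X^{+k}$ is the union of the cubes within distance $k$ of $X$. A *box* is a rectangular union of cubes, and $\partial X$ is its outermost layer of cubes. Points within distance 2 lie in equal or neighbouring cubes. Expectations are written $\langle\cdot\rangle$.

### Hyperedge shape

For $\alpha=0$, let $K(s)=\bigcap_{w\in e(s)}B(w,1)$. By Jung's theorem this convex set contains a ball of radius $1-1/\sqrt2$. The accepted nodes are exactly those in $K(s)$, and they are dense in it. Hence $K(s)$ has diameter at most 1, and two seeds are adjacent when the interiors of their bodies meet. A single $K(s)$ is the limit of Tóth's diminishing process, a body of constant width [19].

For $\alpha>0$, we define $\theta$ as the fraction of nodes that belong to a hyperedge of an infinite cluster. For $\alpha=0$, it is the volume fraction covered by the corresponding bodies. In both cases $\theta>0$ exactly when an infinite cluster exists.

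We can already prove Eq. (1). The first bound follows from (a). For the second, condition on the ordinary nodes. The neighbours of $s$ lie in $K(s)+B(0,1)$, which has diameter at most 3, and so volume at most $(3/2)^dv_d$ by the isodiametric inequality. By the Mecke formula [20], the mean number of self-avoiding paths of $n$ steps from a given cube is $O((\eta(3/2)^d)^n)$. There is therefore no infinite cluster for $\eta<(2/3)^d$.

**Lemma 1.** *Let $(\alpha',t')\to(\alpha,t)$ with $\alpha'>0$. In any bounded region, the two systems can be coupled to have the same graph $\Gamma$ with probability tending to one. The fraction of the nodes of a cube that are covered by any given set of hyperedges also converges, to the covered volume fraction if $\alpha=0$.*

*Proof.* For $\alpha>0$ the configurations converge locally in total variation. For $\alpha=0$, rescale time so that the ordinary nodes of the primed system are those of the limit system up to time $\mu=t'(1-\alpha')/\alpha'\to\infty$. Couple the seeds to coincide. Their times, uniform in $[0,\mu]$, tend to infinity.

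A seed outside $K(s)$ is excluded from $e(s)$ by $s$ or by an ordinary member that arrived at a finite time. A seed inside $K(s)$ is accepted and excludes no other point of $K(s)$. So, with probability tending to one, each $e(s)$ consists of all the nodes present in $K(s)$.

Almost surely no seed lies on the boundary of another seed's body, so a shared seed forces the interiors of the two bodies to meet. Conversely, bodies whose interiors meet share an ordinary node of finite time. The graphs therefore agree. The last claim follows from the equidistribution of the ordinary nodes. ∎

## Hyperedge intersection

### Joining the hyperedges of a box

Let $U$ be a box and $U'\supset U$ a finite union of cubes. A *rain of duration $k$* on $U'$ is a Poisson process of new seeds, of unit rate on $U'\times[0,k]$, appended in order of arrival. The rain *wires* $U$ if the new seeds in $U$ form a connected subgraph, occupy every cube of $U$, and have hyperedges that together contain $\phi(y)$ for almost every $y\in U$.

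This event depends only on the positions and order of the nodes and new seeds in $U^{+1}$. Almost surely $\phi$ is constant near each seed. By (c), every old seed of a wired box is therefore adjacent to a new one.

**Lemma 2.** *Almost surely, the rain wires $U$ for all large $k$.*

*Proof.* Let the rain last forever. Nodes then keep arriving at unit rate in $U$, and at rate at most one elsewhere. They are the new seeds if $\alpha>0$, and the ordinary nodes if $\alpha=0$.

At some finite time $\tau_0$ the function $\phi$ is defined on all of $U$, and it does not change afterwards. The unit spheres around the nodes then present cut $U$ into finitely many open regions, on each of which $\phi$ is constant. Two spheres meet in codimension two, so any two regions are linked by a chain in which consecutive regions are separated by a piece of a single sphere.

New seeds eventually fall in every open subset of $U$. By (c), it is thus enough to find, for two consecutive regions, a node $w$ and an open subset of each region whose points, taken as seeds, accept $w$.

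Let $x$ be the centre of the separating sphere. Let $O\subset U$ be a ball of radius less than $1/4$, centred on the separating piece and meeting no other sphere. For large $j$ put $\tau_j=2^{j^2}$. Let $L_j$ be the part of the concentric ball of half the radius that lies inside $B(x,1)$ and within $1/\tau_j$ of its boundary. Let $w_j$ be the first node to fall in $L_j$ after time $\tau_j$, and set
$$F_j=\{u:\ \big||u-w_j|-1\big|\le3/\tau_j\}.$$

The sets $L_j$ and $F_j$ are disjoint and have volumes of order $1/\tau_j$. Hence, with probability bounded below, $w_j$ arrives before $2\tau_j$ and no node falls in $F_j$ during $(2\tau_{j-1},2\tau_j]$. These events are independent. The probability that a node falls in $F_j$ during $(\tau_0,2\tau_{j-1}]$ is $O(\tau_{j-1}/\tau_j)$, which is summable. By the two Borel–Cantelli lemmas, there are arbitrarily large $j$ for which no node falls in $F_j$ between $\tau_0$ and the arrival of $w=w_j$.

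Take $y\in O\setminus B(x,1)$ with $|y-w|<3/\tau_j$. Every node in $B(y,1)$ that precedes $w$ lies in $B(w,1)$. This follows from the choice of $O$ for nodes present at time $\tau_0$, and from the emptiness of $F_j$ for later ones. A seed at $y$ therefore accepts $w$. So does any seed close enough to $w$, and such a seed lies in the other region. ∎

The proof uses only that nodes arrive as a Poisson process and that seeds become dense. It therefore also shows that, as $t\to\infty$, the seeds of a fixed box are connected and occupy all its cubes with probability tending to one.

We recall the theorem of Liggett, Schonmann and Stagey [21]: for each $k$ and $p<1$, every $k$-dependent bond process on $\mathbb Z^2$ with marginals close enough to one dominates independent percolation with parameter $p$. Applied to boxes made of two adjacent cubes, it gives $t_c(\alpha)<\infty$.

### Uniqueness

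Lemma 2 lets us use the argument of Burton and Keane [22]. Appending finitely many seeds to a box gives a law that is absolutely continuous with respect to the original one. The number of infinite clusters is almost surely constant. It cannot be finite and larger than one, since wiring a box that meets them all would reduce it.

If it were infinite, we could wire a box $U$ that meets three of them. Let $Z$ be the component of the new seeds in the graph restricted to $U^{+1}$. Every new edge has both ends in $Z$, so removing the finite connected set $Z$ leaves at least three infinite components adjacent to it. Such sets would occur with positive density. After they are contracted, the Burton–Keane count bounds their number in a large box by the number of seeds along its boundary, a contradiction.

There is thus at most one infinite cluster. Let $\mathcal U_x(m,\kappa)$ be the event that, in the graph restricted to $x^{+\kappa}$, at most one component meets both $x^{+m}$ and $\partial x^{+\kappa}$. Uniqueness gives, for all $t$ and $m$,
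$$P_t(\mathcal U_x(m,\kappa))\to1\qquad(\kappa\to\infty).\tag{2}$$

### Pivotal regions

We introduce two independent perturbations. Each cube is *erased* with probability $\delta_-$, which removes its seeds from the graph but changes no other hyperedge. Each cube carries a *relay* with probability $\delta_+$. A relay is an extra vertex, adjacent to all vertices at most 4 cubes away.

Let $D$ be a box and let $S,T\subset D$ be unions of cubes. We write $A=\{S\leftrightarrow T\text{ in }D\}$ for the event that a path with all its vertices in $D$ joins a vertex in $S$ to a vertex in $T$. Let $q(y)$ be the probability that $A$ fails but holds once a seed at $y$ is appended. The Poisson version of Russo's formula [20] and (b) give
$$\partial_tP(A)\ge\int_Dq(y)\,dy.\tag{3}$$

For a union of cubes $W$, remove all vertices in $W$. Let $\mathrm{Piv}(W)$ be the event that $A$ fails in this reduced graph, while each of $S$ and $T$ either meets $W$ or is joined in $D$ to a vertex within 4 cubes of $W$. Stopping the paths earlier shows that $\mathrm{Piv}(W)\subset\mathrm{Piv}(W')$ when $W\subset W'$.

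**Lemma 3.** *Fix $\alpha\in[0,1)$ and $0<t_1<t_2$. There are $C,\delta_0>0$ such that, for $t\in[t_1,t_2]$, $\delta_\pm\le\delta_0$, all $S,T,D$ and every cube $z\subset D$,*
$$P(\mathrm{Piv}(z^{+1}))\le C\int_D \exp(-|y-z|)\,q(y)\,dy.$$

*Proof.* We surround $z$ by a region with a well-behaved border, replace its interior by a fixed pattern, and attach the pattern to both sides by a rain.

*The pattern.* Take a cubic lattice of spacing $0.95$, shifted by a quarter of a spacing from the corners of the cubes. Each cube contains $3^d$ of its sites. A cube is *regular* if it has no relay, is not erased, and contains exactly the following:

* one ordinary node of time less than $1/3$ within $0.01$ of each site;
* either no seed, or one seed of time in $(1/3,2/3)$ within $0.01$ of each bond midpoint, as will be prescribed.

For $\alpha=0$, ordinary nodes later than $1/3$ are unrestricted. Each of the two versions has probability at least some $c_0>0$.

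A midpoint is at distance $0.475$ from its two endpoints and more than $1.06$ from all other sites. If the surrounding cubes are regular, a midpoint seed therefore accepts both endpoint nodes. The midpoint seeds of a box of such cubes are then connected.

*Good cubes.* Let $M$ and $k$ be large. For a cube $y\subset D$ put $U_y=y^{+6}\cap D$. We call $y$ *good* if three conditions hold.

1. There is no relay or erased cube in $y^{+7}$. If $\alpha>0$, there are at most $M$ nodes in $y$.
2. No node in $y^{+7}$ has time above $1-1/k$. If $\alpha=0$, we require this of the seeds instead.
3. For all unions of cubes $V'$ and $U'\supset U_y$, given the positions and times of the nodes in $y^{+7}\setminus V'$, a rain of duration $k$ on $U'$ fails to wire $U_y$ with probability at most $c_0^{15^d}/3$.

Goodness depends only on $y^{+7}$, and only finitely many cases arise in condition 3. Let $\varepsilon=\exp(-M\sqrt{\log M})$. For large $M$, a cube has more than $M$ nodes with probability below $\varepsilon/2$. By Lemma 2 and Markov's inequality, we can then choose $k$ large and $\delta_0$ small so that a cube is bad with probability at most $\varepsilon$. This is uniform in $t$, because $P_t\le CP_{t_2}$ on a bounded region.

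*Isolating the bad cubes.* Let $\mathcal B$ consist of $z$ and the cubes reached from it by jumps of length at most 12 through bad cubes of $D$. Put
$$n=|\mathcal B|,\qquad V_0=\mathcal B^{+6}\cap D,\qquad V=\mathcal B^{+7},\qquad W=\mathcal B^{+8}.$$
On $\mathrm{Piv}(z^{+1})$ the event $\mathrm{Piv}(W)$ holds. Choose a cube $y_S\subset D$ that witnesses it for $S$: either $y_S\subset S\cap W$, or $y_S$ contains the end of the path from $S$. Choose $y_T$ likewise. Both are within distance 12 of $\mathcal B$. For given $n$ there are at most $C^n$ choices of $(\mathcal B,y_S,y_T)$, and we fix one.

Let $H$ be the event that $\mathrm{Piv}(W)$ holds with these witnesses, and that every cube of $D$ at distance 7 to 12 from $\mathcal B$ satisfies conditions 1 and 2 outside $V$ and condition 3 with $V'=V$. By (a), $H$ depends only on the configuration outside $V$.

The badness of the cubes of $\mathcal B\setminus\{z\}$ depends only on the configuration inside $V$. At least $(n-1)/15^d$ of them have disjoint neighbourhoods $y^{+7}$. Our choice therefore contributes at most
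$$\varepsilon^{(n-1)/15^d}P(H)\tag{4}$$
to $P(\mathrm{Piv}(z^{+1}))$.

*Rebuilding the connection.* Let $\Xi$ be the event that $H$ holds, that $(W\setminus V)\cap D$ contains no seed, and that all cubes of $V$ are regular, with midpoint seeds exactly in $V_0$. For $\alpha>0$, the event $H$ does not depend on which nodes of $W$ are seeds, and the absence of seeds costs a factor at least $(1-\alpha)^M$ per cube. For $\alpha=0$, removing these seeds preserves $H$ and has a bounded cost per cube. Thus
$$P(\Xi)\ge \exp(-CMn)\,P(H),\tag{5}$$
with $C$ independent of $M$ and $k$. On $\Xi$ the midpoint seeds are all connected, because $V_0$ is a chain of overlapping boxes.

Let $U$ be the union of the boxes $U_y$ for those $y\in\{y_S,y_T\}$ not contained in $V_0$. Each of these boxes meets $V_0$ and has no erased cube. Given the outside of $V$, conditioning on the pattern multiplies the probability in condition 3 by at most $c_0^{-15^d}$. Given $\Xi$, a rain of duration $k$ on $U$ therefore wires all these boxes with probability at least $1/3$.

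When it does, $A$ holds. Indeed, each witness cube either lies in $S$ or $T$ and contains a midpoint seed or a new seed, or it contains the end of a path. In the latter case that end is a seed, by condition 1, and it is adjacent to a new seed. The old paths survive by (b).

Now replace the rain by a Poisson process of seeds of rate $t$ on $U\times(1-1/k,1]$. By condition 2 and the pattern, these seeds are appended, so only the density has changed, from $k$ to $t/k$. The likelihood ratio has a second moment bounded in terms of $k$. By Cauchy–Schwarz, $A$ still holds with conditional probability at least some $c(k)>0$.

*Finding a pivotal seed.* Let
$$\Lambda=\big(V_0\times(1/3,2/3)\big)\cup\big(U\times(1-1/k,1]\big).$$
Split a configuration into its seeds in $\Lambda$, denoted by $\zeta$, and the rest, denoted by $\xi$. These parts are independent. Let $H'$ be the event that $A$ fails for $\xi$ and, if $\alpha>0$, that every point of $\Lambda$ is later than all nodes of $\xi$ within distance 2 of it.

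In the configurations just built, $\xi$ has no vertex in $W\cap D$, so it satisfies $H'$. Hence
$$c(k)P(\Xi)\le P(H'\cap A).$$
On $H'\cap A$, insert the points of $\zeta$ in order of time. One of them, say $(y,u)$, switches $A$ on, and it acts as an appended seed. Independently of the points before it, $\zeta$ has no point later than $u$ with probability at least $\exp(-t|\Lambda|)$. The Mecke formula then gives
$$P(H'\cap A)\le t\exp(t|\Lambda|)\int_\Lambda q(y)\,dy\,du\le \exp(Cn)\int_{D\cap B(z,Cn)}q(y)\,dy.\tag{6}$$

Combining Eqs. (4)–(6), we find
$$P(\mathrm{Piv}(z^{+1}))\le\frac1{c(k)}\sum_{n\ge1}\exp(CMn)\,\varepsilon^{(n-1)/15^d}\int_{D\cap B(z,Cn)}q(y)\,dy.$$
Since $\log(1/\varepsilon)/M\to\infty$, a large enough $M$ makes the coefficients decay at any prescribed exponential rate. ∎

We use two consequences. First, let $I_z$ be the *influence* of the cube $z$, that is, the probability that $A$ has conditional probability strictly between 0 and 1 given all other cubes. Only cubes of $D^{+1}$ have any influence. By (a), $I_z\le P(\mathrm{Piv}(\bar z^{+1}))$, where $\bar z$ is the cube of $D$ nearest to $z$. With Eq. (3), this gives
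$$\sum_zI_z\le C\,\partial_tP(A),\qquad \max_zI_z\le C\sup_yq(y).\tag{7}$$

Second, Russo's formula for relays and erased cubes gives $|\partial_{\delta_\pm}P(A)|\le C\,\partial_tP(A)$ in the same way. We integrate along straight lines in the parameters. For any $t<t'$ we obtain $\delta\in(0,1/2)$, independent of $S,T,D$, such that
$$P_{t}^{\delta_+=\delta}(A)\le P_{t'}(A),\qquad P_t(A)\le P_{t'}^{\delta_-=\delta}(A).\tag{8}$$
Here and below, perturbations that are not indicated are absent.

## Giant component: transition

### Below the threshold

Let $f_n(t)$ be the probability that the cube $0$ is connected to $\partial0^{+n}$, and let $\Sigma_n=\sum_{i<n}f_i$. The OSSS inequality [13,14] states that, for any algorithm that determines $A$ by revealing cubes one at a time,
$$P(A)(1-P(A))\le\sum_zP(z\text{ is revealed})\,I_z.$$
We explore the clusters in $0^{+n}$ that meet $\partial0^{+j}$, with $j$ uniform in $\{1,\dots,n\}$. A cube is revealed only if it is within distance 2 of that layer or of a seed connected to it. This has probability at most $C\Sigma_n/n$.

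The quantity $1-f_n$ is at least the probability that the cube $0$ has no seed. Eq. (7) therefore gives $f_n'\ge c\,nf_n/\Sigma_n$ on compact intervals of $t>0$. By the lemma of Duminil-Copin, Raoufi and Tassion [14], bounded increasing functions that converge and satisfy this inequality have a threshold below which they decay exponentially in $n$, and above which their limit is positive. That threshold must be $t_c$, so $f_n$ decays exponentially for $t<t_c(\alpha)$.

For such $t$, the probability that $0^{+n}$ is connected to $\partial0^{+2n}$ tends to zero. An infinite cluster would produce an infinite lattice path of translates of this event, and their range of dependence, in units of $n$, is bounded. A Peierls count excludes such a path once the probability is below a constant that depends only on $d$. By Lemma 1, this condition persists for $\alpha'$ near $\alpha$. Thus $t_c$ is lower semicontinuous.

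### Reaching a prescribed box

For a large integer $\ell$, we call *sites* the cubes with indices in $4\ell\mathbb Z^2\times\{0\}^{d-2}$. For a site $v$ we set $\Delta_v=v^{+\ell}$ and $D_v=v^{+8d\ell}$. Below, $v'$ is a neighbouring site and $x$ is a cube in $\Delta_v^{+4}$.

**Lemma 4.** *For $t>t_c$ and $\varepsilon>0$ there is an $m$ such that, for all large $\ell$ and all such $x$,*
$$P_t(x^{+m}\leftrightarrow\Delta_{v'}\text{ in }D_v)\ge1-\varepsilon.$$

*Proof.* Fix $t_0\in(t_c,t)$. At $t_0$, the unit ball at the centre of $x$ meets the infinite cluster with positive probability. On that event it is joined, inside the concentric ball whose boundary passes through the centre of $v'$, to a point within distance 2 of that boundary. These points are covered by a bounded number of rotated copies of the ball of radius $\ell/2$ around $v'$. By isotropy, $P_{t_0}(A_0)\ge c>0$ uniformly in $\ell$ and $x$, where $A_0$ is the connection event for
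$$S=x,\qquad T=v'^{+\lfloor\ell/2\rfloor},\qquad D=v^{+7d\ell}.$$

For $0\le j\le J$, let $A_j$ be the event obtained by thickening all three sets by $j\kappa$ cubes. These events increase with $j$. For fixed $J,\kappa$ and large $\ell$, the event $A_J$ implies the event in the lemma with $m=J\kappa$, and the thickened source and target are far apart.

Suppose that $A_j$ fails but holds after a seed is appended in a cube $Q$. All new edges have both ends in $Q^{+1}$. So each of the source and target either meets $Q^{+1}$ or was already joined to it.

If one of them is within distance $\kappa-1$ of $Q$, its next thickening contains $Q^{+1}$, and $A_{j+1}$ already held. Otherwise both paths cross from $Q^{+1}$ to $\partial Q^{+\kappa}$, and $A_{j+1}$ held unless $\mathcal U_Q(1,\kappa)$ failed. At any density $s$, the function $q$ of the event $A_j$ therefore satisfies
$$\sup_yq(y)\le P_s(A_{j+1}\setminus A_j)+P_s(\mathcal U_0(1,\kappa)^c).$$

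For some $j<J$, the first term has average at most $1/J$ over $s\in[t_0,t]$. The average of the second tends to zero as $\kappa\to\infty$, by Eq. (2) and dominated convergence. Given $\beta>0$, we can thus choose $J$ and $\kappa$, independently of $\ell$, so that $\max_zI_z\le\beta$ on at least half of this interval.

The influence inequality of Bourgain, Kahn, Kalai, Katznelson and Linial [23], in the form of [24], states that every event in a finite product of copies of a probability space satisfies
$$\sum_zI_z\ge c\,P(A)(1-P(A))\log(1/\max_zI_z),$$
with a universal constant $c$. By Eq. (7), the increasing function $\log[P_s(A_j)/(1-P_s(A_j))]$ grows by at least $c(t-t_0)\log(1/\beta)$ between $t_0$ and $t$. It is bounded below at $t_0$, so a small enough $\beta$ gives the result. ∎

Following [17], we now replace the source by an arbitrary long set. Let $\mathcal C$ be a finite set of cubes that contains $x$, is connected by jumps of length at most 4, and has diameter at least $\ell$. We claim that, for large $\ell$ and uniformly in $\mathcal C$,
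$$P_t(\mathcal C\cap D_v\leftrightarrow\Delta_{v'}\text{ in }D_v)\ge1-3\varepsilon.\tag{9}$$

To see this, let $f_\infty=\lim f_n>0$. Choose $i$ and then $n$ so that $(1-f_\infty)^i+i(f_n-f_\infty)\le\varepsilon$. For large $m$, the set $\mathcal C\cap x^{+m}$ contains $i$ cubes at mutual distances greater than $2n+2$. Their connections to distance $n$ are independent. With probability at least $1-\varepsilon$, one of them therefore meets the infinite cluster. On $\mathcal U_x(m,\ell)$, that cluster is joined inside $x^{+\ell}$ to the path given by Lemma 4. This proves Eq. (9).

### Long connections

Let $R_J=\{0,\dots,J\}\times\{0,\dots,\lfloor\sqrt J\rfloor\}$. For independent bond percolation,
$$\inf_JP_p\big((0,0)\leftrightarrow(J,0)\text{ in }R_J\big)\to1\qquad(p\to1).\tag{10}$$
Indeed, a dual path that separates these corners and starts at abscissa $i$ has length at least $\min(i,J-i,\sqrt J)$, so the Peierls sum is uniformly small.

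**Lemma 5.** *For $t>t_c$ and $\varepsilon'>0$, there are an $m$ and arbitrarily large $n$ such that*
$$P_t\big(0^{+m}\leftrightarrow(n,0,\dots,0)^{+m}\text{ in }0^{+2n}\big)\ge1-\varepsilon'.$$

*Proof.* Take $t_c<t'<t''<t$, and a $\delta$ for which Eq. (8) holds for both pairs $(t',t'')$ and $(t'',t)$. Take $\ell$ so that Eq. (9) holds at $t'$. We work at $t''$ and identify $R_J$ with a rectangle of sites.

Each bond $vv'$ receives its own independent field of relays, of density $\delta'$, on $D_v\cup D_{v'}$. A cube lies in a bounded number of these regions. We can therefore fix $\delta'<\delta$, independently of $\ell$ and $\varepsilon$, so that all the fields together have density at most $\delta$.

We grow a set of cubes $\mathcal C$, starting from $\Delta_0$. It will remain connected by jumps of length at most 4. Each of its cubes outside $\Delta_0$ will contain a vertex connected to $\Delta_0^{+4}$. Nodes and seeds will have been revealed only in $\mathcal C^{+2}$.

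Initially only the site $0$ is reached. As long as possible, we examine a new bond from a reached site $v$ to an unreached site $v'$. The bond succeeds, and $v'$ is reached, if $\mathcal C$ meets $\Delta_{v'}^{+4}$ at the end of the examination.

If this already holds, there is nothing to do. Otherwise we reveal the relays of the bond that lie in $D_v$ at distance exactly 4 from $\mathcal C$, and add their cubes to $\mathcal C$. We then explore, inside $D_v$, the $\Gamma$-clusters of the seeds in these cubes, and add all cubes visited. This preserves the stated properties of $\mathcal C$.

To bound the probability of failure, consider $\mathcal C$ before the examination. Let $X$ be the set of cubes at distance exactly 4 from $\mathcal C$ that contain a seed joined to $\Delta_{v'}$ by a path of $\Gamma$ in $D_v\setminus\mathcal C^{+3}$. By (a), $X$ depends only on unrevealed cubes. Its conditional law is thus the same as for a deterministic set $\mathcal C$.

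For such a set, erasing all cubes of $X$ disconnects $\mathcal C$ from $\Delta_{v'}$ in $D_v$. Eqs. (8) and (9) then give $\langle\delta^{|X|}\rangle\le3\varepsilon$. The bond succeeds whenever $X$ contains one of its relays. By Jensen's inequality, it fails with conditional probability at most
$$\big\langle(1-\delta')^{|X|}\big\rangle\le(3\varepsilon)^\gamma,\qquad \gamma=\frac{\log(1-\delta')}{\log\delta}\in(0,1).$$

Each bond is examined at most once. The reached sites therefore dominate the cluster of the origin in independent percolation with $p=1-(3\varepsilon)^\gamma$. Since $\gamma$ does not depend on $\varepsilon$, Eq. (10) shows that $(J,0)$ is reached with probability at least $1-\varepsilon'$ when $\varepsilon$ is small.

For large $J$ this gives the required connection, with $m=\ell+4$ and $n=4\ell J$, in the system with relays. Eq. (8) removes the relays at the price of raising $t''$ to $t$. ∎

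Now call a bond $vv'$ of $n\mathbb Z^2\times\{0\}^{d-2}$ *open* if $v^{+m}\leftrightarrow v'^{+m}$ in $v^{+2n}$, and both $\mathcal U_v(m,\lfloor n/2\rfloor)$ and $\mathcal U_{v'}(m,\lfloor n/2\rfloor)$ hold. The paths of consecutive open bonds are connected to each other. The range of dependence of this bond process is bounded independently of $n$.

By Lemma 5, Eq. (2) and [21], we can choose $m$ and $n$ so that the open bonds dominate independent percolation with any prescribed $p<1$. By Lemma 1, the same $m$ and $n$ work for all parameters close to $(\alpha,t)$. In particular $t_c$ is upper semicontinuous, and hence $\eta_c$ is continuous.

### Size of the giant component

We first treat a Poisson system in a ball of radius $R=r_0/r\to\infty$, with parameters converging to $(\alpha,t)$ and a mean number of nodes asymptotic to $N$. Hyperedges seeded farther than 1 from the boundary are those of the infinite system with the same parameters.

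Let $\mathcal Z$ be the set of cubes at distance at least $\varepsilon R$ from the boundary. A node in a cube $z\in\mathcal Z$ is *extended* if it belongs to a hyperedge whose seed is connected to $\partial z^{+\kappa}$. Let $Y_z$ be the number of such nodes, divided by the mean number of nodes in a cube.

The $Y_z$ are finitely dependent and have bounded fourth moments. By Lemma 1 their mean converges to a number $\theta_\kappa$, which decreases to $\theta$ as $\kappa\to\infty$. With probability tending to one, there are thus $(\theta_\kappa+O(\varepsilon))N$ extended nodes.

Every other node either lies outside $\mathcal Z$, or belongs to a component confined to some $z^{+\kappa}$ and so of size $o(N)$. The components with more than $\varepsilon N$ nodes therefore contain together at most $(\theta_\kappa+O(\varepsilon))N$ nodes. This proves the claim for $t<t_c$.

For $t>t_c$ we count disconnected pairs, as in the criterion of [25]. Take $z,z'\in\mathcal Z$ at distance at least $\varepsilon R$. By isotropy, we can build the open bonds on a rotated tiling, with its origin at $z$ and its first axis through $z'$. Let $(J,0)$ be the site on that axis nearest to $z'$. The rectangle $R_J$ stays within $o(R)$ of the segment $zz'$, so it lies well inside the ball.

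By Eq. (10), we can choose $m$ and $n$ so that an open path joins its two lower corners with probability at least $1-\varepsilon$. This yields a path of seeds from $z^{+m_1}$ to $z'^{+m_1}$, where $m_1$ depends only on $m$, $n$ and $d$. By Eq. (2) and Lemma 1, for large $\kappa$ and then large $N$, each of $\mathcal U_z(m_1,\kappa)$ and $\mathcal U_{z'}(m_1,\kappa)$ has probability at least $1-\varepsilon$. When all three events hold, the extended nodes of $z$ and $z'$ lie in one component.

By Cauchy–Schwarz and the moment bound on $Y_z$, the mean number of pairs of extended nodes in different components is $O(\sqrt\varepsilon)N^2$. This includes the pairs closer than $\varepsilon R$. With probability $1-O(\varepsilon^{1/4})$, a single component then contains all but $O(\varepsilon^{1/4})N$ of the extended nodes. Letting $N\to\infty$, then $\kappa\to\infty$ and $\varepsilon\to0$, we obtain $G_1/N\to\theta$ and $G_2/N\to0$.

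It remains to fix $N$ and $E$. Take an infinite sequence of uniform nodes with independent uniform labels in $[0,1]$. The original hypergraph uses the first $N$ nodes, with the $E$ smallest labels among them as seeds. Define two Poisson systems by using a Poisson number of initial nodes, of mean $N\pm N^{2/3}$, and taking as seeds those with label below $(E\pm E^{2/3})/N$. Their parameters converge to $(\alpha,t)$.

By (a) and (b), with probability tending to one the original hypergraph lies between these two, hyperedge by hyperedge. This gives $G_1/N\to\theta$. If $\theta>0$, the two Poisson giants are nested and differ by $o(N)$ nodes. Any other component lies in their difference or in a small component of the larger system, so $G_2/N\to0$. The theorem is proved. ∎

## Discussion

The scaling $r^*\sim r_0/\sqrt E$ proposed in [2] is correct. It is the planar case of a sharp transition that occurs in every dimension $d\ge2$. The prefactor depends on $N$ only through the ratio $E/N$, and it has a finite positive limit when $E\ll N$, however slowly the ratio vanishes. The fraction of nodes in the giant component is given by the infinite system.

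The hyperedges are quite different from the disks used to predict this scaling. For $E\ll N$ they fill dependent bodies of constant width $r$, with at most a quarter of the area of a disk of radius $r$. The disk criterion remains a lower bound, and Eq. (1) shows that in this regime it gives the wrong constant in high dimension.

Several questions are not settled here. We have not computed $\eta_c(\alpha)$, nor proved that $\eta_c>\eta_B$ in the plane. The theorem does not cover the critical point itself. It also excludes $E/N\to1$, because Lemma 3 needs a positive proportion of ordinary nodes. Finally, it would be interesting to treat the other distances between a node and a hyperedge considered in [2], for which a hyperedge can drift away from its seed.
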